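\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand\bR{\mathbb R}
\newcommand\bT{\mathbb T}
\newcommand\cE{\mathcal E}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cX{\mathcal X}
\newcommand\ee{\mathfrak e}
\newcommand\nn{\mathfrak n}
\newcommand\eps{\varepsilon}
\newcommand\p{\partial}
\newcommand\mom[1]{\langle\!\langle #1\rangle\!\rangle}

\title[Global solutions for the compressible MHD boundary layer]
{Global-in-time well-posedness for the compressible MHD boundary layer near a uniform state}
\author{Claude}
\date{Autonomous unpublished manuscript}

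\begin{document}

\begin{abstract}
We study the two-dimensional non-isentropic compressible MHD boundary layer system at a no-slip, isothermal, perfectly conducting wall. Huang, Liu and Yang solved it locally in time, and Li and Xie showed that perturbations of size $\eps$ of a uniform state exist for a time of order $\eps^{-4/3}$. For perturbations of size $\eps$ in a polynomially weighted Sobolev space, we prove that the solution always exists up to time $\exp(c/\eps)$. It is global as soon as one conserved quantity, the mass defect $M$, satisfies $|M|\ge\exp(-c/\eps)$. We also show that our gradient estimate fails without a condition of this kind, and that both exponential scales are optimal for it.
\end{abstract}
\maketitle

\section{Introduction and main result}

A viscous, heat conducting and electrically conducting ideal gas is governed by the compressible magnetohydrodynamics (MHD) system. If all the dissipation coefficients are small and of the same order, a thin layer forms along a wall. In two dimensions this layer obeys the following system for $t>0$, $x\in\bT=\bR/2\pi\mathbb Z$, $y>0$, cf.~\cite{HLY}:
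\begin{equation}\label{bl}
\left\{\begin{aligned}
&D_t\rho+\rho(\p_xu_1+\p_yu_2)=0,\\
&\rho D_tu_1+\p_xP-\p_{\mathbf H}h_1=\mu\p_y^2u_1,\\
&c_V\rho D_t\theta+p(\p_xu_1+\p_yu_2)=\kappa\p_y^2\theta+\mu(\p_yu_1)^2+\nu(\p_yh_1)^2,\\
&\p_th_1+\p_y(u_2h_1-u_1h_2)=\nu\p_y^2h_1,\qquad \p_xh_1+\p_yh_2=0,\\
&p=R\rho\theta=P-\tfrac12h_1^2 .
\end{aligned}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $(u_1,u_2)$, the temperature $\theta$ and the magnetic field $(h_1,h_2)$. We have written $D_t=\p_t+u_1\p_x+u_2\p_y$ and $\p_{\mathbf H}=h_1\p_x+h_2\p_y$. The constants $\mu,\kappa,\nu,c_V,R$ are positive, and $P$ is the total pressure of the outflow. We take a uniform outflow at rest. Thus $\Theta>0$, $H>0$ and $P>H^2/2$ are constants, and
\begin{equation}\label{bc}
\begin{gathered}
(u_1,u_2,\p_yh_1,h_2)|_{y=0}=\mathbf 0,\qquad \theta|_{y=0}=\Theta,\qquad
\lim_{y\to\infty}(u_1,\theta,h_1)=(0,\Theta,H),\\
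(u_1,\theta,h_1)|_{t=0}=(u_{1,0},\theta_0,h_{1,0}).
\end{gathered}
\end{equation}
The last line of \eqref{bl} determines the initial density $\rho_0$ and the far-field density $\rho_\infty$.

We first recall some earlier work. The classical Prandtl equations are locally well-posed for monotone profiles \cite{OS}, and linearly ill-posed in Sobolev spaces around non-monotone shear flows \cite{GD}. Small analytic data give almost global and global solutions \cite{IV,PZ}. For the incompressible MHD boundary layer, Liu--Xie--Yang \cite{LXY} found that a non-degenerate tangential magnetic field can replace monotonicity. Near a uniform field, long time Sobolev solutions were obtained in \cite{CRWZ} and global analytic solutions in \cite{LZ,LX1}. Li--Xu--Yang \cite{LXuY} obtained global solutions in Sobolev spaces with Gaussian weights, under a Dirichlet condition on the magnetic field.

For the compressible system, Huang--Liu--Yang \cite{HLY} proved local existence and uniqueness of classical solutions when $h_1$, $\theta$ and $p$ have positive lower bounds. To our knowledge the best long time result is due to Li--Xie \cite{LX2}. For perturbations of size $\eps$ of a uniform state in unweighted Sobolev spaces, allowing also a small perturbation of the outflow, they proved that the lifespan is at least $c\,\eps^{-4/3}$. They also raised the question of improving this bound.

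Compressibility creates a new obstacle. Along the field lines, \eqref{bl} carries an entropy wave and two slow magnetosonic waves. Unlike Alfv\'en waves, the slow waves are genuinely nonlinear, and there is no diffusion in their direction of propagation. The scalar model $v_t+vv_x=v_{yy}$ forms singularities \cite{CGM}. With a Dirichlet condition at the wall, the generic decay rate of $v_x$ is $t^{-1}$, which just fails to be integrable. We show that the outcome depends on the conserved \emph{mass defect}
\begin{equation}\label{M}
M:=\frac1{2\pi}\int_{\bT\times\bR_+}\Big(h_{1,0}-\frac{H}{\rho_\infty}\rho_0\Big)dx\,dy .
\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Let $l>3/2$. There are $\eps_0,c_*,C>0$, depending only on $l$ and the constants in \eqref{bl}--\eqref{bc}, with the following property. Let $0<\eps\le\eps_0$, and let the initial data be smooth, compatible, and such that
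\begin{equation}\label{small}
\big\|(1+y)^l(u_{1,0},\theta_0-\Theta,h_{1,0}-H)\big\|_{H^{12}(\bT\times\bR_+)}\le\eps .
\end{equation}
Set
\[
T_*=\infty\quad\text{if }|M|\ge e^{-c_*/\eps},\qquad\qquad T_*=e^{c_*/\eps}\quad\text{otherwise}.
\]
Then \eqref{bl}--\eqref{bc} has a unique classical solution on $[0,T_*)$, and for $0\le t<T_*$,
\begin{gather}
\|(u_1,\theta-\Theta,h_1-H)(t)\|_{L^2\cap L^\infty}\le \frac{C\eps}{(1+t)^{1/4}},\qquad
\|\p_{\mathbf H}(u_1,\theta,h_1)(t)\|_{L^2}\le \frac{C\eps}{(1+t)^{3/4}},\label{decay}\\
\int_0^t\|\p_{\mathbf H}(u_1,\theta,h_1)(s)\|_{L^\infty}\,ds\le C\eps\log(2+t).\label{grad}
\end{gather}
\end{thm}

Uniqueness holds in the class described in Proposition \ref{local}, which contains the local solutions of \cite{HLY}. The next theorem shows that the condition on $M$ cannot be removed from Theorem \ref{main}.

\begin{thm}\label{sharp}
There is $C_*>0$, and for every small $\eps$ and every $M$ with $|M|\le e^{-C_*/\eps}$ there are smooth data with mass defect $M$, such that the following holds. The data satisfy \eqref{small} and equal $(0,\Theta,H)$ outside a compact subset of $\{y>0\}$. For every $K>0$ and all $\eps\le\eps(K)$, the solution exists on an interval $[0,T]$ with
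\[
T\le e^{C_*/\eps},\qquad \int_0^T\|\p_{\mathbf H}(u_1,\theta,h_1)(s)\|_{L^\infty}\,ds\ge K .
\]
In particular, for these data \eqref{grad} does not hold on $[0,e^{C_*/\eps}]$ with any constant $C$ independent of $\eps$.
\end{thm}

\begin{remark}
For data $(0,\Theta,H)+\eps(\tilde u,\tilde\theta,\tilde h)$ one has
\[
M=\frac{\eps}{2\pi}\int_{\bT\times\bR_+}\Big(\frac{P+H^2/2}{P-H^2/2}\,\tilde h+\frac H\Theta\,\tilde\theta\Big)dx\,dy+O(\eps^2).
\]
So for every profile outside one hyperplane, the condition for global existence holds when $\eps$ is small. No relation between $\mu$, $\kappa$ and $\nu$ is assumed.
\end{remark}

\begin{remark}
Theorem \ref{sharp} shows that the two exponential scales are optimal for the estimate \eqref{grad}, up to the value of $c_*$. It does not assert that a singularity forms, and we leave that question open.
\end{remark}

The proof uses the coordinates of \cite{LXY} and the symmetrization of \cite{HLY}. We decompose the tangential derivative into waves as John did in \cite{J}. The waves decouple to leading order, as in the theory of diffusion waves \cite{K}, and each of them asymptotically satisfies a Dirichlet condition. A Nash-type inequality \cite{N} converts a bound on their first moments into decay at the critical rate. The $x$-average of the magnetic field keeps its Neumann condition, and it carries a diffusion wave of amplitude $Mt^{-1/2}$. This makes the speed of the slow waves vary from one field line to the next. The resulting phase mixing, which we detect with the cross term used in hypocoercivity \cite{V,BC}, damps the slow waves before they steepen. The entropy wave needs no extra damping, because it does not interact with itself.

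Section \ref{sec2} treats the transformed system. In Section \ref{sec3} we return to the original variables.

\section{Well-posedness of the transformed system}\label{sec2}

\subsection{Transformation and preliminaries}
The stream function $\psi=\int_0^yh_1\,dy'$ satisfies $h_2=-\p_x\psi$ and $D_t\psi=\nu\p_y^2\psi$. Following \cite{LXY,HLY}, we take $\eta=\psi$ as the vertical variable. \emph{Throughout this section time is shifted by one, so that the data are given at $t=1$.} Put
\[
u=u_1,\quad h=h_1,\quad q=h^2/2,\quad m=\rho/h,\quad c_P=c_V+R,\quad\gamma=c_P/c_V .
\]
In the variables $(t,x,\eta)$ the operators $\p_y$, $\p_{\mathbf H}$, $D_t$ become $h\p_\eta$, $h\p_x$, $\p_t+u\p_x+\nu q_\eta\p_\eta$. Eliminating the divergence of the velocity from \eqref{bl} gives
\begin{equation}\label{tr}
\left\{\begin{aligned}
&\rho D_tu-q_x=\mu h(hu_\eta)_\eta,\\
&c_P\rho D_t\theta+D_tq=\kappa h(h\theta_\eta)_\eta+\mu h^2u_\eta^2+\nu q_\eta^2,\\
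&m_t+(mu)_x+\nu(mq_\eta)_\eta=0 .
\end{aligned}\right.
\end{equation}
Divide the second equation by $\theta$ and the third by $-m$. Then $V=(u,\theta-\Theta,q-H^2/2)^T$ solves
\begin{equation}\label{V}
S(V_t+uV_x)-JV_x=(DV_\eta)_\eta+F,\qquad (V_1,V_2,\p_\eta V_3)|_{\eta=0}=\mathbf0,
\end{equation}
where $F=O(V_\eta^2)$ and
\[
S=\begin{pmatrix}\rho&0&0\\0&\frac{c_P\rho}\theta&\frac1\theta\\[2pt]0&\frac1\theta&\frac1p+\frac1{2q}\end{pmatrix},\qquad
J=\begin{pmatrix}0&0&1\\0&0&0\\1&0&0\end{pmatrix},\qquad
D=\operatorname{diag}\Big(2\mu q,\frac{2\kappa q}\theta,\nu\Big).
\]
Here and below, $O(V_\eta^2)$, $O(VV_{x\eta})$, etc.\ denote multilinear expressions in the listed factors, with coefficients smooth in $V$. The matrices $S$ and $D$ are positive definite, and $S_0,D_0$ are their values at $V=0$. We also use \eqref{V} in the form
\begin{equation}\label{frozen}
S_0V_t-D_0V_{\eta\eta}=JV_x+N,\qquad N=O(VV_t)+O(VV_x)+O(VV_{\eta\eta})+O(V_\eta^2).
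\end{equation}

The matrix $A=uI-S^{-1}J$ has the eigenvalues $\lambda_0=u$, $\lambda_\pm=u\pm c$, with eigenvectors
\begin{equation}\label{eig}
r_0=(0,1,0)^T,\qquad r_\pm=(1,\pm c/c_P,\mp\rho c)^T,\qquad\text{where } c^2=\frac{2\gamma R\theta q}{\gamma p+2q}.
\end{equation}
Since $p=P-q$, differentiation gives
\begin{equation}\label{gnl}
\p_qc>0,\qquad \nabla\lambda_0\cdot r_0=0,\qquad
\nabla\lambda_\pm\cdot r_\pm=\frac{q\,(3\gamma p+2(\gamma+1)q)}{(\gamma p+2q)^2}>0 .
\end{equation}
A bar denotes the average in $x$. With $m_\infty=\rho_\infty/H$, the mass defect is $M=\int_0^\infty(1-\overline m/m_\infty)\,d\eta$.

Fix $3/2<l'<l''<l$. Let $\omega=(1+\sigma\eta^2/t)^{l/2}$, where $\sigma>0$ is fixed in the proof of Lemma \ref{energy}. Then
\begin{equation}\label{om}
(\omega^2)_t=-\frac lt(1-\omega^{-2/l})\,\omega^2,\qquad \omega_\eta^2\le l\sigma|(\omega^2)_t| .
\end{equation}
For $f=f(x,\eta)$ set
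\[
|f|_k=\|f(\cdot,\eta)\|_{H^k(\bT)},\quad \|f\|_k^2=\int_0^\infty\!\omega^2|f|_k^2\,d\eta,\quad
[f]_k=\sup_\eta\omega|f|_k,\quad \mom f_k=\int_0^\infty\!\eta|f|_k\,d\eta .
\]
\emph{The index is omitted when $k=2$.} We write $\|f\|_{L^r_\eta}$ for the unweighted norm of $L^r(\bR_+;H^2(\bT))$. Since $\omega$ increases in $\eta$ and $l>3/2$,
\begin{equation}\label{el}
[f]_k^2\le2\|f\|_k\|f_\eta\|_k,\quad \mom f_k\lesssim t^{3/4}\|f\|_k,\quad
\mom{fg}_k\lesssim t^{1/2}\|f\|_{L^2_\eta}\|g\|_k,
\end{equation}
where $k\le2$ in the last inequality. The energy and the dissipation are
\begin{align*}
\cE_k&=\|V_x\|_k^2+t^{-1}\big(\|V\|_0^2+\|V_\eta\|_k^2\big),\\
\cD_k&=\|V_{x\eta}\|_k^2+t^{-1}\big(\|V_\eta\|_0^2+\|V_t\|_k^2+\|V_{\eta\eta}\|_k^2\big).
\end{align*}
We say that $V\in\cX_k$ on a time interval if $\cE_k\in L^\infty$ and $\cD_k\in L^1$ on its compact subintervals. Finally, let $I_t=[\max(1,t/2),t]$ and
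\[
\ee(T)=\eps+\sup_{1\le t\le T}t^{3/4}\Big(\cE_2(t)+\int_{I_t}\cD_2\,ds\Big)^{1/2}.
\]

\subsection{Well-posedness results}
In the new variables we prove the following two statements.

\begin{thm}\label{mainV}
There are $\eps_0,c_*,C>0$ with the following property. Let $V_1=V_2=0$ on $\{t=1,\ \eta=0\}$, and let $\cE_{11}(1)\le\eps^2\le\eps_0^2$. Then \eqref{V} has a unique solution $V\in\cX_{11}$ on $[1,T]$, and $\ee(T)\le C\eps$, for every $T>1$ such that
\[
\min\{\log T,\ \log(1/|M|)\}\le c_*/\eps .
\]
\end{thm}

\begin{thm}\label{sharpV}
There is $C_*>0$, and for small $\eps$ and $|M|\le e^{-C_*/\eps}$ there are smooth data with mass defect $M$, such that the following holds. The data are supported in a fixed compact subset of $\{\eta>0\}$ and have size $O(\eps)$ in $C^{12}$. For every $K$ and all $\eps\le\eps(K)$, the solution exists on some $[1,T]$ with $T\le e^{C_*/\eps}$ and $\int_1^T\|V_x\|_{L^\infty}dt\ge K$.
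\end{thm}

\subsection{Energy estimates and local existence}

\begin{lemm}\label{energy}
Let $k\in\{2,11\}$ and $\cG=t^{1/2}\cE_2+t^{3/2}\cD_2$. There are $\ee_0,c_1,C,Z>0$ with the following property. If $V\in\cX_k$ solves \eqref{V} and $t^{3/2}\cE_2\le\ee_0^2$, then a functional $\tilde\cE_k$ equivalent to $\cE_k$ satisfies
\begin{align}
\tilde\cE_k'+c_1\cD_k&\le\Big(\frac1{20t}+C\cG\Big)\tilde\cE_k,\label{Ea}\\
\tilde\cE_k'+c_1\cD_k+\frac{l'}t\tilde\cE_k&\le C\cG\tilde\cE_k+\frac Ct\int_0^{Z\sqrt t}\Big(|V_x|_k^2+\frac{|V|_0^2}t\Big)d\eta .\label{Eb}
\end{align}
\end{lemm}

\begin{proof}
Put $\nn=\|(V_t,V_x,V_\eta,V_{\eta\eta})\|_1$. By \eqref{el},
\begin{equation}\label{co}
[V]_2+\|V_\eta\|_2\lesssim\ee_0,\qquad \|V_\eta\|_1^4+t[V_x]_1^2+t^{1/2}\nn^2\lesssim\cG .
\end{equation}
In particular $\nn^{4/3}\le\delta/t+C_\delta\cG$ for every $\delta>0$.

\textbf{Step 1.} For $0\le j\le k+1$, the function $W=\p_x^jV$ solves
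\[
S(W_t+uW_x)-JW_x=\big(DW_\eta+[\p_x^j,D]V_\eta\big)_\eta+\p_x^jF-[\p_x^j,S]V_t-[\p_x^j,uS]V_x .
\]
Multiply by $2\omega^2W$ and integrate. (For $j=k+1$, mollify in $x$ first and use Friedrichs' lemma.) There is no boundary term: on $\eta=0$ we have $W_1=W_2=0$, and the third component of the flux is $\nu\p_x^jq_\eta=0$. By \eqref{om},
\[
2|(\omega^2)_\eta W\cdot DW_\eta|\le\omega^2DW_\eta\cdot W_\eta+C\sigma|(\omega^2)_t|\,SW\cdot W .
\]
Fix $\sigma$ so that $(1-C\sigma)l\ge l''$. Then
\[
\frac d{dt}\iint\omega^2SW\cdot W+\iint\omega^2DW_\eta\cdot W_\eta+\frac{l''}t\iint(1-\omega^{-2/l})\omega^2SW\cdot W\le\mathcal T_j,
\]
where $\mathcal T_j$ collects the contributions of $F$, of the commutators, and of $S_t+(uS)_x$. We have
\[
\mathcal T_0\lesssim\ee_0\|V_\eta\|_0^2+\nn\|V\|_0^{3/2}\|V_\eta\|_0^{1/2}.
\]
For $j\ge1$, the Moser inequalities on $\bT$ give
\begin{gather*}
|[\p_x^j,D]V_\eta|_0\lesssim|V_x|_1|V_{x\eta}|_k+|V_x|_k|V_\eta|_1,\qquad
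|\p_x^jF|_0\lesssim|V_\eta|_1|V_{x\eta}|_k+|V_x|_k|V_\eta|_1^2,\\
|[\p_x^j,S]V_t|_0+|[\p_x^j,uS]V_x|_0\lesssim|V_x|_1|V_t|_k+|V_x|_k|(V_t,V_x)|_1 .
\end{gather*}
Hence, with $X=\|V_x\|_k$ and $X_1=\|V_{x\eta}\|_k$,
\begin{align*}
\mathcal T_j\lesssim{}&(X_1+t^{-1/2}X)\big(\ee_0X_1+\|V_\eta\|_1(XX_1)^{1/2}\big)+\|V_\eta\|_1^2XX_1\\
&+[V_x]_1X\|V_t\|_k+\nn X^{3/2}X_1^{1/2}.
\end{align*}
Define
\[
\mathcal A=\iint\omega^2\Big(t^{-1}SV\cdot V+\sum_{j=1}^{k+1}S\p_x^jV\cdot\p_x^jV\Big),
\]
and let $\mathcal A^\flat$ be the same integral with the extra factor $1-\omega^{-2/l}$. By Young's inequality and \eqref{co}, for any $\delta>0$ and $\ee_0\le\ee_0(\delta)$,
\begin{equation}\label{s1}
\mathcal A'+C^{-1}\big(X_1^2+t^{-1}\|V_\eta\|_k^2\big)+\frac{l''}t\mathcal A^\flat\le\delta\Big(\cD_k+\frac{\cE_k}t\Big)+C_\delta\cG\cE_k .
\end{equation}

\textbf{Step 2.} Multiply \eqref{frozen} by $S_0^{-1/2}$, take $\|\cdot\|_k^2$, and integrate the cross term by parts in $\eta$. Again there is no boundary term, and we get
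\[
\frac d{dt}\|D_0^{1/2}V_\eta\|_k^2+C^{-1}\|(V_t,V_{\eta\eta})\|_k^2\lesssim X^2+\|V_\eta\|_k^2+\|N\|_k^2 .
\]
Here $\|N\|_k\lesssim\ee_0\|(V_t,V_x,V_\eta,V_{\eta\eta})\|_k+\nn[V_x]_{k-1}$, and $[V_x]_{k-1}^2\lesssim t^{1/2}\cE_k$. So $\mathcal B=t^{-1}\|D_0^{1/2}V_\eta\|_k^2$ satisfies
\begin{equation}\label{s2}
\mathcal B'+\frac{l'}t\mathcal B+\frac1{Ct}\|(V_t,V_{\eta\eta})\|_k^2\le\frac Ct\big(\mathcal A+\|V_\eta\|_k^2\big)+C\cG\cE_k .
\end{equation}

\textbf{Step 3.} Let $\tilde\cE_k=\mathcal A+\delta_1\mathcal B$ with $\delta\ll\delta_1\ll1$. From \eqref{s1} and \eqref{s2},
\[
\tilde\cE_k'+c_1\cD_k+\frac{l''}t\mathcal A^\flat+\frac{l'}t\delta_1\mathcal B\le\frac{C\delta_1}t\mathcal A+C_\delta\cG\cE_k .
\]
Take $C\delta_1\le\min\{1/20,(l''-l')/2\}$. This gives \eqref{Ea}. It also gives \eqref{Eb} once $Z$ is so large that $l''(1-\omega^{-2/l})\ge(l'+l'')/2$ for $\eta\ge Z\sqrt t$.
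\end{proof}

\begin{prop}\label{local}
There is $\ee_1>0$ with the following property. Let data at $t_0\ge1$ satisfy $V_1=V_2=0$ on $\eta=0$, $\cE_{11}(t_0)<\infty$ and $t_0^{3/2}\cE_2(t_0)\le\ee_1^2$. Then \eqref{V} has a solution in $\cX_{11}$ on $[t_0,2t_0]$, and $\cE_2$ is continuous. The solution is unique in the class $\cX_2$ defined with $\omega\equiv1$.
\end{prop}

\begin{proof}
Project the equation and the data on the Fourier modes $|n|\le n_0$ in $x$. In the form \eqref{frozen}, the result is a finite parabolic system in $(t,\eta)$ whose principal part is a small perturbation of a self-adjoint one with constant coefficients. It is solved for a short time by contraction in the weighted space $H^1_tL^2_\eta\cap L^2_tH^2_\eta$, and the solution continues as long as $t^{3/2}\cE_2$ is small.

Lemma \ref{energy} holds uniformly in $n_0$, since its multipliers lie in the range of the projection. In \eqref{Ea} with $k=2$, the term $Ct^{3/2}\cD_2\tilde\cE_2$ is absorbed by the left side. Hence $t^{3/2}\cE_2+\int_{t_0}^t\cG\,ds\lesssim\ee_1^2$ on $[t_0,2t_0]$. Then \eqref{Ea} with $k=11$ gives a uniform bound in $\cX_{11}$, and local compactness yields a solution. The continuity of $\cE_2$ follows from $\cD_{11}\in L^1$.

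The difference $W=V-\hat V$ of two solutions satisfies
\[
S(W_t+uW_x)-JW_x=\big(DW_\eta+(D(V)-D(\hat V))\hat V_\eta\big)_\eta+g,
\]
where $g$ is a sum of terms $W\hat V_t$, $W\hat V_x$, $W\hat V_\eta^2$, $W_\eta V_\eta$, $W_\eta\hat V_\eta$ with bounded coefficients. Multiply by $W$ and argue as in Step 1 above, with $\omega\equiv1$. This gives
\[
\frac d{dt}\iint SW\cdot W\lesssim\big(1+\|(V_t,\hat V_t,V_x,\hat V_x)\|_1^2+\|(V_\eta,\hat V_\eta)\|_1^4\big)\|W\|_0^2,
\]
so $W=0$.
\end{proof}

\emph{From now on $V\in\cX_{11}$ is a solution on $[1,T]$, $\cE_{11}(1)\le\eps^2$, and $\ee=\ee(T)$ is below a small fixed constant.} For a function $f$ of time we write
\[
f=O_r(\beta(t))\qquad\text{if}\qquad \Big(\frac1t\int_{I_t}|f(s)|^r\,ds\Big)^{1/r}\lesssim\beta(t)\quad\text{for }1\le t\le T,
\]
with the usual meaning for $r=\infty$. Constants never depend on $T$. The definition of $\ee$ and \eqref{el} give
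\begin{equation}\label{B}
\begin{gathered}
\|(V,V_\eta)\|+[V]=O_\infty(\ee t^{-1/4}),\qquad \|V_x\|=O_\infty(\ee t^{-3/4}),\qquad [V]=O_2(\ee t^{-1/2}),\\
\|(V_\eta,V_t,V_{\eta\eta})\|=O_2(\ee t^{-3/4}),\qquad [V_x]=O_2(\ee t^{-1}),\qquad \|V_{x\eta}\|=O_2(\ee t^{-5/4}).
\end{gathered}
\end{equation}
Also $\cG=O_1(\ee^2/t)$. So \eqref{Ea}, followed by interpolation between $k=2$ and $k=11$, yields
\begin{equation}\label{top}
\cE_{11}(t)+\int_{I_t}\cD_{11}\,ds\lesssim\eps^2t^{1/10},\qquad
\cE_3(t)+\int_{I_t}\cD_3\,ds\lesssim\ee^2t^{-3/2+8/45}.
\end{equation}

\subsection{The mean flow}
Let $\mathbf e_3=(0,0,1)^T$ and
\[
\Phi(z)=C_\Phi\exp\big(-\tfrac14z^2D_0^{-1}S_0\big)\mathbf e_3,\qquad \Phi^t(\eta)=t^{-1/2}\Phi(\eta/\sqrt t).
\]
The matrix $D_0^{-1}S_0$ is positive and self-adjoint for the scalar product defined by $S_0$. We can therefore choose $C_\Phi>0$ so that $\int_0^\infty(S_0\Phi)_3\,dz=1$. The function $\Phi^t$ solves $S_0\p_t\Phi^t=D_0\p_\eta^2\Phi^t$ with the boundary conditions of \eqref{V}, and its first component is zero. Note that $|M|\lesssim\eps$.

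\begin{lemm}\label{mean}
$\|V-M\Phi^t\|_{L^2_\eta}=O_2\big(\ee(1+\ee\log t)\,t^{-3/4}\big)$.
\end{lemm}

\begin{proof}
Define $Y=Y(V)$ by
\begin{equation}\label{Y}
Y_1=V_1,\qquad Y_2=V_2,\qquad (S_0Y)_3=1-m/m_\infty .
\end{equation}
Then $Y=V+O(V^2)$. By \eqref{B} and Poincar\'e's inequality in $x$, it suffices to estimate $W=\overline Y-M\Phi^t$ for $t\ge2$.

Let $\mathcal V=\{\varphi\in H^1(\bR_+)^3:\varphi_1(0)=\varphi_2(0)=0\}$. Average the equation for $S_0Y$ in $x$, using $\eqref{tr}_3$ for the third row. For $\varphi\in\mathcal V$ we obtain
\[
\int_0^\infty(S_0W_t\cdot\varphi+D_0W_\eta\cdot\varphi_\eta)\,d\eta=\int_0^\infty(g\cdot\varphi_\eta+\tilde g\cdot\varphi)\,d\eta,\qquad \tilde g_3=0 .
\]
Here $g$ is bounded by $C|V|_0|V_\eta|_0$, and $\tilde g$ by $C(|V_\eta|_0^2+|V_x|_0^2)$. We have used that for any smooth matrix $K$,
\begin{equation}\label{avg}
\overline{K(V)V_x}=\overline{(K(V)-K(\overline V))V_x}\quad\text{is bounded by }C|V_x|_0^2 .
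\end{equation}
By \eqref{B},
\[
\|g\|_{L^1}=O_2(\ee^2/t),\qquad \|\eta\tilde g\|_{L^1}=O_1(\ee^2/t),\qquad \|\tilde g\|_{L^1}=O_1(\ee^2t^{-3/2}).
\]

The operator $\mathcal L=S_0^{-1}D_0\p_\eta^2$ with form domain $\mathcal V$ is self-adjoint and nonpositive for the scalar product $\int S_0f\cdot\varphi\,d\eta$. Let $\|\varphi\|_{L^2}=1$. The spectral theorem gives $\|\p_\eta^ie^{s\mathcal L}\varphi\|_{L^2}\lesssim s^{-i/2}$ for $i\le2$. Thus $\|e^{s\mathcal L}\varphi\|_{L^\infty}\lesssim s^{-1/4}$ and $\|\p_\eta e^{s\mathcal L}\varphi\|_{L^\infty}\lesssim s^{-3/4}$.

Test the equation at time $s$ with $e^{(t-s)\mathcal L}\varphi$. The boundary value of this function is a multiple of $\mathbf e_3$. It may be subtracted in the terms containing $\tilde g$ and $W(1)$, because $\tilde g_3=0$ and $\int(S_0W(1))_3\,d\eta=0$. Since $\|\eta W(1)\|_{L^1}\lesssim\eps$, we find
\[
\|W(t)\|_{L^2}\lesssim\frac\eps{t^{3/4}}+\int_1^t\frac{\|g\|_{L^1}\,ds}{(t-s)^{3/4}}+\frac1{t^{3/4}}\int_1^{t/2}\|\eta\tilde g\|_{L^1}\,ds+\int_{t/2}^t\frac{\|\tilde g\|_{L^1}\,ds}{(t-s)^{1/4}} .
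\]
The times $s\le t/2$ contribute $O_\infty(\ee^2t^{-3/4}\log t)$. The times $s\ge t/2$ contribute $O_2(\ee^2t^{-3/4})$, by Young's inequality $L^1*L^2\subset L^2$.
\end{proof}

\subsection{Decomposition into waves}
Let $\ell_j(V)$, $j\in\{-,0,+\}$, be the basis dual to \eqref{eig}. Put $w_j=\ell_j(V)V_x$ and $\lambda_j^0=\lambda_j(0)$. By \eqref{B}, \eqref{top} and the tame product estimate in $H^3(\bT)$,
\begin{equation}\label{wB}
\|w\|=O_\infty(\ee t^{-3/4}),\qquad \|w_\eta\|=O_2(\ee t^{-5/4}),\qquad \|w_{x\eta}\|=O_2(\ee t^{-5/4+4/45}).
\end{equation}
Consequently $[w]=O_2(\ee/t)$ and $\mom{w_\eta}=O_2(\ee t^{-1/2})$.

Write \eqref{V} as $V_t+AV_x=(S^{-1}DV_\eta)_\eta+O(V_\eta^2)$ and differentiate in $x$. This gives
\begin{equation}\label{w}
\p_tw_j+\lambda_j\p_xw_j=Q_j+\sum_iB_{ji}\p_\eta^2w_i+\p_\eta G_j+\tilde G_j,
\end{equation}
where
\[
B_{ji}=(\ell_jS^{-1}Dr_i)|_{V=0},\quad G_j=O(VV_{x\eta})+O(V_\eta V_x),\quad\tilde G_j=O(V_\eta V_{x\eta})+O(V_\eta^2V_x).
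\]
The $r_j$ are $S$-orthogonal, so $d_j:=B_{jj}=(Dr_j\cdot r_j/Sr_j\cdot r_j)|_{V=0}>0$. The term
\[
Q_j=\big(\nabla\ell_j\cdot(\lambda_j-A)V_x\big)V_x-\ell_j(\nabla A\cdot V_x)V_x
\]
is a quadratic form in $w$. To find the coefficient of $w_i^2$, differentiate $\ell_jA=\lambda_j\ell_j$ along $r_i$ and apply the result to $r_i$. We obtain John's structure \cite{J}:
\begin{equation}\label{Q}
Q_j=-(\nabla\lambda_j\cdot r_j)\,w_j^2+\sum_{i\ne k}\gamma_{jik}(V)\,w_iw_k .
\end{equation}
By \eqref{gnl}, no $Q_j$ contains $w_0^2$. From \eqref{B},
\begin{equation}\label{QG}
\|(Q_j,G_j,\tilde G_j)\|_{L^1_\eta}=O_2(\ee^2t^{-3/2}),\quad \mom{(Q_j,G_j)}=O_2(\ee^2/t),\quad\mom{\tilde G_j}=O_1(\ee^2t^{-3/2}).
\end{equation}

We now smooth in $\eta$. Fix $\chi\in C_c^\infty((0,1))$ with $\chi\ge0$ and $\int\chi=1$, and set
\[
\cP f(\eta)=\int_0^1\chi(s)f(\eta+Ls)\,ds,\qquad L=t^{1/5}.
\]
The shifts $f\mapsto f(\cdot+a)$, $a\ge0$, do not increase any of our norms. So in each of these norms
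\[
\p_\eta^i\cP f,\quad f-\cP f,\quad[\p_t,\cP]f\qquad\text{are controlled by}\qquad L^{-i}f,\quad Lf_\eta,\quad Lt^{-1}f_\eta,
\]
respectively. The first and third bounds also hold from $L^r_\eta$ to $L^{r'}_\eta$, $r'\ge r$, with the extra factor $L^{1/r'-1/r}$. Hence $f_j=\cP w_j$ satisfies
\begin{equation}\label{f}
(\p_t+\lambda_j^0\p_x)f_j+\cP\big((\lambda_j-\lambda_j^0)\p_xw_j\big)=g_j,\qquad
\|g_j\|_{L^2_\eta\cap L^\infty_\eta}=O_2(\ee t^{-29/20}).
\end{equation}
Here $g_j$ is the sum of $[\p_t,\cP]w_j$ and of $\cP$ applied to the right side of \eqref{w}. Its largest term is of size $L^{-1}\|w_\eta\|$.

The next lemma shows that all three waves are small at the wall, although $q$ satisfies a Neumann condition.

\begin{lemm}\label{wall}
On $\eta=0$ one has $|f_j|=O_2(\ee t^{-23/20})$ for each $j$.
\end{lemm}

\begin{proof}
All smoothed functions in this proof are evaluated at $\eta=0$. Since $u_x$ and $\theta_x$ vanish at the wall,
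\[
|\cP u_x|+|\cP\theta_x|\lesssim L^{1/2}\|V_{x\eta}\|=O_2(\ee t^{-23/20}).
\]
Let $a=f_++f_-$ and $b=f_+-f_-$. By \eqref{eig}, $a=\cP u_x$. The term $\cP((\lambda_j-\lambda_j^0)\p_xw_j)$ is bounded in $H^1(\bT)$ by $CL^{-1}\|V\|\|w\|\lesssim\ee^2t^{-6/5}$. So by \eqref{f}, both $a_t+\lambda_+^0b_x$ and $b_t+\lambda_+^0a_x$ are $O_2(\ee t^{-6/5})$ in $H^1(\bT)$. It follows that
\[
\frac d{dt}\langle a,b_x\rangle_{H^1}+\frac{\lambda_+^0}2|b_x|_1^2\le O_1(\ee^2t^{-23/10}).
\]
The product $\langle a,b_x\rangle_{H^1}$ is bounded by $CL^{-1}\|w\|^2\lesssim\ee^2t^{-17/10}$. Integration over $I_t$ gives $|b_x|_1=O_2(\ee t^{-23/20})$. By \eqref{avg}, $\overline b$ is bounded by $CL^{-1}\|V_x\|^2$. This proves the claim for $f_\pm$. For $f_0$, apply $\cP$ to $w_0=\theta_x-c\,(w_+-w_-)/c_P$. Replacing $c$ by $c(0)$ costs at most $CL^{-1}\|V\|\|w\|$.
\end{proof}

Since the speeds $\lambda_j^0$ are distinct, a normal form removes the off-diagonal diffusion. Let $\p_x^{-1}f$ be the mean-free primitive of $f-\overline f$, and define
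\[
b_j=f_j+\sum_{i\ne j}\frac{B_{ji}}{\lambda_i^0-\lambda_j^0}\,\p_x^{-1}\p_\eta^2f_i .
\]
Then
\begin{equation}\label{bw}
\|b\|\lesssim\|w\|,\quad\|b_\eta\|\lesssim\|w_\eta\|,\quad\|b-w\|\lesssim L\|w_\eta\|,\quad\mom{b-w}=O_2(\ee t^{-3/10}).
\end{equation}

\begin{lemm}\label{normal}
The functions $b_j$ satisfy
\begin{equation}\label{b}
\big(\p_t+(\cP\lambda_j)\p_x-d_j\p_\eta^2\big)b_j=\cP Q_j+\cR_j,\qquad
\mom{\cR_j}+|b_j(t,\cdot,0)|=O_1(\ee t^{-91/90}).
\end{equation}
\end{lemm}

\begin{proof}
The bound at the wall follows from Lemma \ref{wall} and $|b_j-f_j|\lesssim L^{-3/2}\|w_\eta\|$. Next, combine \eqref{f} with the identity
\[
(\p_t+\lambda_j^0\p_x)\p_x^{-1}f_i=(\lambda_j^0-\lambda_i^0)(f_i-\overline{f_i})+\p_x^{-1}(\p_t+\lambda_i^0\p_x)f_i .
\]
This gives the equation in \eqref{b}, with
\begin{align*}
\cR_j={}&\big\{\cP\lambda_j\,\cP\p_xw_j-\cP(\lambda_j\p_xw_j)\big\}+[\p_t,\cP]w_j+\p_\eta\cP G_j+\cP\tilde G_j\\
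&+\big((\cP\lambda_j-\lambda_j^0)\p_x-d_j\p_\eta^2\big)(b_j-f_j)\\
&+\sum_{i\ne j}B_{ji}\,\p_\eta^2\Big(\overline{f_i}+\frac{\p_x^{-1}\big(g_i-\cP((\lambda_i-\lambda_i^0)\p_xw_i)\big)}{\lambda_i^0-\lambda_j^0}\Big).
\end{align*}
As in \cite{CET}, the term in braces is quadratic in increments. It equals
\[
-\frac12\iint\chi(s)\chi(s')\,\Delta\lambda_j\,\Delta\p_xw_j\,ds\,ds',\qquad \Delta f=f(\eta+Ls)-f(\eta+Ls').
\]
By \eqref{el}, \eqref{B} and \eqref{wB}, its norm $\mom\cdot$ is at most
\[
CL^2t^{1/2}\|V_\eta\|\|w_{x\eta}\|=O_1(\ee^2t^{-11/10+4/45})=O_1(\ee^2t^{-91/90}).
\]
The terms linear in $w$, including those in $\p_\eta^2g_i$, contribute at most
\[
C(Lt^{-1}+L^{-3})\mom{w_\eta}=O_2(\ee t^{-11/10}).
\]
The terms with $G_i$, $\tilde G_i$, $\p_\eta^2\cP Q_i$ and $\p_\eta^2\overline{f_i}$ contribute $O_1(\ee^2t^{-6/5})$, by \eqref{QG} and \eqref{avg}. The remaining terms contain $\lambda_i-\lambda_i^0$, and contribute at most
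\[
CL^{-1}t^{1/2}\big(\|V\|\|w_\eta\|+\|V_\eta\|\|w\|\big)=O_2(\ee^2t^{-6/5}).\qedhere
\]
\end{proof}

We shall use the following Kato-type inequality. If $f_t+\lambda f_x-df_{\eta\eta}=g$ with $d>0$, then for $k=1,2$,
\begin{equation}\label{kato}
\frac d{dt}\mom f_k\le d\,|f(t,\cdot,0)|_k+\mom g_k+C\int_0^\infty\eta\big(\|\lambda_x\|_{L^\infty_x}|f|_k+|\lambda_x|_k\|f\|_{L^\infty_x}\big)d\eta .
\end{equation}
Indeed, let $\beta=(|f|_k^2+\delta^2)^{1/2}-\delta$. By convexity and the commutator estimate on $\bT$,
\[
\beta_t-d\beta_{\eta\eta}\le|g|_k+C\big(\|\lambda_x\|_{L^\infty_x}|f|_k+|\lambda_x|_k\|f\|_{L^\infty_x}\big).
\]
Multiply by $\eta$, use $\int_0^\infty\eta\beta_{\eta\eta}\,d\eta=\beta|_{\eta=0}$, and let $\delta\to0$.

\begin{lemm}\label{moments}
Let $\cI=\sum_j\mom{b_j}$ and $\cI_\flat=\mom{b_0}_1+\mom{b_-}_1$. Then
\begin{align}
\cI'&\le C\int_0^\infty\eta\,|w|\,(|w_+|+|w_-|)\,d\eta+O_1(\ee t^{-91/90}),\label{I1}\\
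\cI'&\le C\|V_x\|_{L^\infty}\,\cI+O_1(\ee t^{-91/90}),\label{I2}\\
\cI_\flat'&\le C[w]\,\cI_\flat+O_1(\ee t^{-91/90}).\label{I3}
\end{align}
\end{lemm}

\begin{proof}
Apply \eqref{kato} to \eqref{b}. For \eqref{I1}, bound the quadratic terms by
\[
\mom{Q_j}+C\int_0^\infty\eta\,|\cP\p_x\lambda_j|\,|b_j|\,d\eta .
\]
Replacing $\cP\p_x\lambda_j$ by $\p_x\lambda_j$ and $b_j$ by $w_j$ costs $O_2(\ee^2t^{-13/10})$. By \eqref{Q} and $\p_x\lambda_0=w_++w_-$, every remaining product contains $w_+$ or $w_-$.

For \eqref{I2}, the tame product estimate and $\|b\|_{L^\infty}\lesssim\|V_x\|_{L^\infty}$ bound the quadratic terms by $C\|V_x\|_{L^\infty}(\cI+\mom{b-w})$. For \eqref{I3}, note that $Q_0$ and $Q_-$ contain no $w_+^2$. So the quadratic terms are at most $C[w](\cI_\flat+\mom{b-w})$. In both cases $[w]\mom{b-w}=O_1(\ee^2t^{-13/10})$.
\end{proof}

\subsection{Phase mixing of the slow waves}

\begin{lemm}\label{mix}
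Let $\mathfrak L=1+\min\{\log T,\log(1/|M|)\}$. Then
\[
\int_1^T\!\!\int_0^\infty\eta\,|w|\,|w_\pm|\,d\eta\,dt\lesssim\ee^2\mathfrak L .
\]
\end{lemm}

\begin{proof}
The inner integral is $O_\infty(\ee^2/t)$. So it suffices to take $M\ne0$ and to show that the times $t\ge2|M|^{-20}$ contribute at most $C\ee^2$.

Let $z=\eta/\sqrt t$ and $\Lambda(z)=\nabla c(0)\cdot\Phi(z)$. By Lemma \ref{mean} and \eqref{B},
\[
\lambda_\pm=\lambda_\pm^0\pm Mt^{-1/2}\Lambda(z)+\zeta_\pm,\qquad\|\zeta_\pm\|_{L^2_\eta}=O_2(\ee t^{-3/4}\log2t).
\]
Insert this in \eqref{f}. In $L^2(\bR_+;H^1(\bT))$, the term $\cP(\zeta_\pm\p_xw_\pm)$ is bounded by $C\|\zeta_\pm\|_{L^2_\eta}\|w\|$. Commuting $\cP$ with $Mt^{-1/2}\Lambda$ costs $C|M|Lt^{-1}\|w\|$. Hence $f=f_\pm$ satisfies
\[
f_t+\big(\lambda_\pm^0\pm Mt^{-1/2}\Lambda(z)\big)f_x=g,\qquad\|g\|_{L^2(\bR_+;H^1)}=O_2(\ee t^{-29/20}).
\]
Let $\mathcal K=\int_0^\infty\Lambda'(z)\langle f_x,f_\eta\rangle\,d\eta$, with the scalar product of $H^1(\bT)$. It is bounded by $CL^{-1}\|w\|^2\lesssim\ee^2t^{-17/10}$. Since $\Lambda'(0)=0$, integration by parts gives
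\[
\mathcal K'\pm\frac Mt\int_0^\infty\Lambda'^2|f_x|_1^2\,d\eta
=-\int_0^\infty\Big(2\Lambda'\langle g,f_{x\eta}\rangle+\frac{\Lambda''}{\sqrt t}\langle g,f_x\rangle+\frac{z\Lambda''}{2t}\langle f_x,f_\eta\rangle\Big)d\eta .
\]
The right side is $O_1(\ee^2t^{-27/10})$. We integrate over $I_t$. We also have $\|\overline f\|_{L^2_\eta}\lesssim\|V_x\|^2$ by \eqref{avg}, and $\|f-w_\pm\|=O_2(\ee t^{-21/20})$. Therefore, for $t\ge2|M|^{-20}$,
\begin{equation}\label{obs}
\int_0^\infty\Lambda'(z)^2|w_\pm|^2\,d\eta=O_1\big(\ee^2|M|^{-1}t^{-17/10}\big)=O_1(\ee^2t^{-33/20}).
\end{equation}

The function $\Lambda$ is a linear combination of at most two Gaussians, and $\Lambda(0)=C_\Phi\,\p_qc\ne0$ by \eqref{gnl}. So $\Lambda'$ has finitely many zeros on $[0,\infty)$, each of finite order, and $|\Lambda'(z)|\ge e^{-Cz^2}$ for large $z$. Hence there is $a\in(0,1/20]$ such that the set
\[
\{0\le z\le a\sqrt{\log t}:\ |\Lambda'(z)|\le t^{-1/20}\}
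\]
has measure at most $Ct^{-a}$. On this set use $[w]=O_2(\ee/t)$, and outside it use \eqref{obs}. We get
\[
\int_{z\le a\sqrt{\log t}}|w_\pm|^2\,d\eta=O_1(\ee^2t^{-3/2-a}).
\]
For $z\ge a\sqrt{\log t}$ we have $\eta\lesssim t^{1/2}(\log t)^{1/2-l}\omega^2$. Altogether,
\[
\int_0^\infty\eta\,|w|\,|w_\pm|\,d\eta=O_1\Big(\frac{\ee^2}t\big(t^{-a/2}+(\log t)^{1/2-l}\big)\Big).
\]
This is integrable at infinity because $l>3/2$.
\end{proof}

\subsection{Global and almost global existence}
We first show that the first moments control the energy.

\begin{lemm}\label{close}
$\ee\lesssim\eps+\sup_{[1,T]}\cI$.
\end{lemm}

\begin{proof}
For $a>0$, comparing $f(\eta)$ with its average over $[\eta+a,\eta+2a]$ gives $|f|\le a^{-2}\mom f+(2a)^{1/2}\|f_\eta\|$. With $a=\delta\sqrt t$ we obtain the Nash-type inequality
\[
\int_0^{Z\sqrt t}|f|^2\,d\eta\lesssim\delta t\|f_\eta\|^2+\delta^{-4}t^{-3/2}\mom f^2 .
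\]
Consider the right side of \eqref{Eb} with $k=2$, and let $T_0\ge1$. For $t\le T_0$ we use \eqref{top}. For $t\ge T_0$ we apply the last inequality to $b_j$, and use $|V_x|\lesssim|w|$, \eqref{bw} and Lemma \ref{mean}. This shows that the right side is $O_1(\Sigma t^{-5/2})$, where
\[
\Sigma=T_0^2\eps^2+\delta^{-4}\sup\cI^2+(\delta+T_0^{-1/2}+\ee^2)\,\ee^2 .
\]
Multiply \eqref{Eb} by $t^{l'}$ and integrate. Since $l'>3/2$, summing over dyadic intervals gives
\[
t^{l'}\cE_2(t)+\int_1^ts^{l'}\cD_2\,ds\lesssim\Sigma\,t^{l'-3/2}.
\]
Thus $\ee^2\lesssim\Sigma$. Fix $\delta$ small and $T_0$ large. As $\ee$ is small, the last term of $\Sigma$ can be absorbed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainV}]
Let $T_1\ge1$. For $t\le T_1$, \eqref{el} and \eqref{top} give $\cI\lesssim T_1\eps$. For later times we use \eqref{I1} and Lemma \ref{mix}. Together with Lemma \ref{close}, this yields
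\[
\ee\lesssim T_1\eps+T_1^{-1/90}\ee+\ee^2\mathfrak L .
\]
Fixing $T_1$ large, we get $\ee\le C_1(\eps+\ee^2\mathfrak L)$ for some $C_1\ge2$. Choose $c_*$ and $\eps_0$ so small that $4C_1^2(\eps_0+c_*)<1$, and that $2C_1\eps_0$ is below $\ee_1$ and all the thresholds used above. Then, for the times $T$ in the statement, $\ee(T)\le2C_1\eps$ implies $\ee(T)<2C_1\eps$. The function $\ee(T)$ is continuous and $\ee(1)\le2\eps$. The theorem now follows from Proposition \ref{local} by continuation.
\end{proof}

\subsection{Steepening for exponentially small mass defect}

\begin{proof}[Proof of Theorem \ref{sharpV}]
\textbf{Step 1: the data.} In this proof $r_j=r_j(0)$. For each $j$ and each integer $n\ge1$ we claim that
\begin{equation}\label{adj}
D_0\Psi''+in(\lambda_j^0S_0+J)\Psi=0,\qquad(\Psi_1,\Psi_2,\Psi_3')(0)=\mathbf0,
\end{equation}
has a solution $\Psi_{j,n}$ with $\Psi_{j,n}-\eta r_j$ bounded. The matrix $D_0^{-1}(\lambda_j^0S_0+J)$ is diagonalizable with real eigenvalues, and $r_j$ spans its kernel. So $\eta r_j$ solves the differential equation, and the bounded solutions are spanned by $r_j$ and two decaying exponentials. Suppose a bounded solution satisfies the boundary conditions. Multiplying by its complex conjugate and integrating the real part gives $\Psi'=0$. Then $\Psi$ is a multiple of $r_j$, and so $\Psi=0$ by \eqref{eig}. The boundary map on bounded solutions is therefore bijective, which proves the claim.

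The three functions $\Psi_{j,1}$ are linearly independent. Choose $\Xi\in C_c^\infty((0,\infty);\mathbb C^3)$ such that the bilinear pairing $\int S_0\Xi\cdot\Psi_{j,1}\,d\eta$ vanishes for $j=0,-$, but not for $j=+$. With $Y$ as in \eqref{Y}, define the data by
\[
Y(V)|_{t=1}=\eps\operatorname{Re}\big(e^{ix}\Xi(\eta)\big)+\frac{M}{(S_0)_{33}}\chi(\eta)\,\mathbf e_3 .
\]
Their mass defect is $M$, and $V|_{t=1}=\eps\operatorname{Re}(e^{ix}\Xi)+O(\eps^2)$. After multiplying $\Xi$ by a small constant we have $\cE_{11}(1)\le\eps^2$.

Let $T=e^{C_*/\eps}$, where $C_*$ is fixed in Step 4 independently of $K$. Suppose that the theorem fails for some $K$ along a sequence $\eps\to0$. Then $\int\|V_x\|_{L^\infty}dt<K$ on every interval of existence in $[1,T]$. Constants may now depend on $K$ and $C_*$. While $\ee$ is small, \eqref{I2} and Lemma \ref{close} give $\ee\lesssim T_1\eps+T_1^{-1/90}\ee$ for all $T_1\ge1$. By continuation, the solution exists on $[1,T]$ and $\ee\lesssim\eps$. Since $\eps\log T=C_*$ and $|M|\le1/T$, Lemma \ref{mean} gives
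\begin{equation}\label{V34}
\|V\|_{L^2_\eta}=O_2(\eps t^{-3/4}).
\end{equation}

\textbf{Step 2: the profile.} Put $t_1=1/\eps$ and
\[
\alpha_j(t,x)=\int_0^\infty\eta\,b_j\,d\eta,\qquad\Gamma_j(t,\eta)=\frac{\eta\,e^{-\eta^2/(4d_jt)}}{2\sqrt\pi\,(d_jt)^{3/2}} .
\]
Then $|\alpha_j|\lesssim\eps$ and $\int_0^\infty\eta\Gamma_j\,d\eta=1$. We claim that
\begin{equation}\label{prof}
\sup_{t_1\le t\le T}\mom{b_j-\alpha_j\Gamma_j}_1=o(\eps).
\end{equation}
Let $s=\sqrt\eps\,t$. Let $v$ solve $(\p_t+\lambda_j^0\p_x-d_j\p_\eta^2)v=0$ with $v|_{\eta=0}=0$ and $v(s)=b_j(s)$. By \eqref{el}, \eqref{QG} and \eqref{V34},
\[
\mom{(\cP\lambda_j-\lambda_j^0)\p_xb_j}_1+\mom{\cP Q_j}_1=O_1(\eps^2/t).
\]
So \eqref{kato} and Lemma \ref{normal} give
\[
\mom{(b_j-v)(t)}_1\lesssim\eps^2\log(1/\eps)+\eps s^{-1/90}=o(\eps).
\]
The Dirichlet heat kernel $k_j$ of $d_j\p_\eta^2$ is positive and preserves the first moment. By Taylor's formula,
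\[
\int_0^\infty\eta\,\big|k_j(t-s,\eta,\eta')-\eta'\Gamma_j(t,\eta)\big|\,d\eta\lesssim\eta'\min\Big\{1,\frac{\eta'^2+s}t\Big\}.
\]
By Cauchy--Schwarz and dominated convergence, at time $t$,
\[
\mom{v-\Gamma_j{\textstyle\int_0^\infty}\eta v\,d\eta}_1\lesssim s^{3/4}\|b_j(s)\|
\Big(\int_0^\infty\frac{z^2\min\{1,\eps(1+z^2)^2\}}{(1+z)^{2l}}\,dz\Big)^{1/2}=o(\eps).
\]
This proves \eqref{prof}.

\textbf{Step 3: only one wave is excited.} Let $\varphi=e^{-in(x-\lambda_j^0t)}\Psi_{j,n}$. By \eqref{frozen}, \eqref{adj} and \eqref{B},
\[
\frac d{dt}\iint S_0V\cdot\varphi=\iint N\cdot\varphi=O_1(\eps^2t^{-1/2}),
\]
with a constant depending on $n$. So $\iint S_0V\cdot\varphi$ changes by $O(\eps^{3/2})$ on $[1,t_1]$.

We have $\|w\|_{L^1_\eta}\lesssim\eps t^{-1/2}$. Hence replacing $\Psi_{j,n}$ by $\eta r_j$ at time $t_1$ costs $o(\eps)$. Also $|\int\eta(b_j-w_j)\,d\eta|\lesssim L\|w\|_{L^1_\eta}$ and $\mom{w_j-\ell_j(0)V_x}\lesssim\eps^2t^{-1/2}$, and $\ell_j(0)$ is parallel to $S_0r_j$. So, up to $o(\eps)$, the $n$-th Fourier coefficient of $\alpha_j(t_1)$ equals the initial value of $\iint S_0V\cdot\varphi$ times a factor of fixed nonzero modulus. The mean of $\alpha_j(t_1)$ is $o(\eps)$. Since $\alpha_j/\eps$ is bounded in $H^2(\bT)$, the choice of $\Xi$ gives
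\[
|\alpha_0(t_1)|_1+|\alpha_-(t_1)|_1+|\alpha_+(t_1)-a_0\eps\cos(x-x_\eps)|_1=o(\eps)
\]
for some $x_\eps\in\bT$, where $a_0>0$ is independent of $\eps$, $K$ and $C_*$. By \eqref{prof}, $\cI_\flat(t_1)=o(\eps)$. As $\int_1^T[w]\,dt\lesssim1$, it follows from \eqref{I3} that
\begin{equation}\label{flat}
\sup_{[t_1,T]}\cI_\flat=o(\eps).
\end{equation}

\textbf{Step 4: a Riccati inequality.} The function $a(t)=-\min_x\alpha_+(t,x)$ is absolutely continuous. For almost every $t$, $a'=-\p_t\alpha_+$ at any minimum point. At such a point $\p_x\alpha_+=0$, so $\p_xb_+=\phi_x$ with $\phi=b_+-\alpha_+\Gamma_+$. Hence \eqref{b} gives, at that point,
\[
a'=\int_0^\infty\eta\,(\cP\lambda_+-\lambda_+^0)\,\phi_x\,d\eta-\int_0^\infty\eta\,\cP Q_+\,d\eta+O_1(\eps t^{-91/90}).
\]
We have $\|\phi_x\|_{L^\infty_x}^2\lesssim|\phi|_1|\phi|_2$ and $[\phi]=O_2(\eps/t)$. By \eqref{V34} and \eqref{prof}, for $t\ge t_1$ the first integral is bounded by
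\[
C\|V\|_{L^2_\eta}\big(t^{1/2}[\phi]\mom\phi_1\big)^{1/2}=O_1\big(o(\eps^2)/t\big).
\]
In the second integral, dropping $\cP$ costs $CL\|Q_+\|_{L^1_\eta}$. Let $\gamma_+=(\nabla\lambda_+\cdot r_+)(0)$, which is positive by \eqref{gnl}. By \eqref{Q}, replacing $Q_+$ by $-\gamma_+\alpha_+^2\Gamma_+^2$ costs at most
\[
C\big([w]+\eps/t\big)\big(\cI_\flat+\mom\phi_1+\mom{b-w}\big)+C[V]\,\eps^2/t .
\]
By \eqref{bw}, \eqref{prof} and \eqref{flat}, all these errors have integral $o(\eps)$ over $[t_1,T]$. Moreover $\int_0^\infty\eta\Gamma_+^2\,d\eta=1/(2\pi d_+t)$. With $a_1=\gamma_+/(2\pi d_+)$ we conclude that, for small $\eps$,
\[
a(t)\ge\frac{a_0\eps}2+a_1\int_{t_1}^ta(s)^2\,\frac{ds}s,\qquad t_1\le t\le T .
\]
Since $a$ is finite, this forces $\log(T/t_1)\le2/(a_0a_1\eps)$. For $C_*=3/(a_0a_1)$ and small $\eps$ this is a contradiction.
\end{proof}

\section{Existence for the original problem}\label{sec3}

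\begin{proof}[Proof of Theorem \ref{main}]
Let $\psi_0=\int_0^yh_{1,0}\,dy'$, so that $\psi_0\sim y$. By \eqref{small}, the derivatives of $\psi_0$ of orders $1$ to $11$ are bounded, and those of order $12$ lie in $L^\infty_yL^2_x$. In the chain rule the latter multiply only a first derivative of the data. So the transformed data satisfy $\cE_{11}(1)\lesssim\eps^2$. Their mass defect is \eqref{M}, because $d\eta=h_{1,0}\,dy$. After decreasing $c_*$ and $\eps_0$ and undoing the shift of time, Theorem \ref{mainV} gives a solution $V$ on $[0,T_*)$.

We check that $V$ is classical. For fixed $x$, the functions $V$ and $V_x$ belong to the parabolic Sobolev space $W^{1,2}_2$ in $(t,\eta)$ on compact time intervals, uniformly in $x$. So they are H\"older continuous, and $V_\eta\in L^6$. Regard \eqref{V} as the one-dimensional parabolic system
\[
V_t-S^{-1}DV_{\eta\eta}=-AV_x+O(V_\eta^2).
\]
Its boundary conditions are complementing, by the energy identity for frozen coefficients. The $L^r$ theory \cite[Chapter VII]{LSU} gives $V\in W^{1,2}_3$, and then $V\in W^{1,2}_r$ for all finite $r\ge2$. Thus the right side is H\"older continuous. As the data are smooth and compatible, the Schauder estimates in the same chapter show that $V_t$, $V_\eta$ and $V_{\eta\eta}$ are bounded and H\"older continuous on compact time intervals, uniformly in $x$. Their continuity in $x$ follows by interpolation.

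We invert the transformation as in \cite[Section 3]{HLY}. With $h=\sqrt{2q}$, define $\psi(t,x,y)$ by $y=\int_0^\psi d\eta/h(t,x,\eta)$, and set
\[
(u_1,\theta,h_1)(t,x,y)=(u,\theta,h)(t,x,\psi),\quad h_2=-\p_x\psi,\quad u_2=\frac{\nu\p_y^2\psi-\p_t\psi-u_1\p_x\psi}{h_1}.
\]
Then $h_1=\p_y\psi$, so the magnetic field is divergence free, and \eqref{bc} holds. The definition of $u_2$ says that $D_t\psi=\nu\p_y^2\psi$. Its $y$-derivative is the induction equation, which can be written as
\[
D_t\log h_1+\p_xu_1+\p_yu_2=(u_x+\nu q_{\eta\eta})|_{\eta=\psi}.
\]
By $\eqref{tr}_3$ the right side equals $-D_t\log(\rho/h_1)$, and the continuity equation follows. The momentum and temperature equations then follow from $\eqref{tr}_1$ and $\eqref{tr}_2$.

Finally, $\p_{\mathbf H}$ corresponds to $h\p_x$, and $d\eta=h\,dy$ with $h$ close to $H$. So \eqref{decay} and \eqref{grad} follow from \eqref{B} with $\ee\lesssim\eps$. Uniqueness follows from Proposition \ref{local}.
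\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Apply the same inverse transformation to the solutions of Theorem \ref{sharpV}. The resulting data are uniform outside a compact subset of $\{y>0\}$, hence compatible. They satisfy \eqref{small} with $C\eps$ in place of $\eps$. The norm $\|\p_{\mathbf H}(u_1,\theta,h_1)\|_{L^\infty}$ is comparable to $\|V_x\|_{L^\infty}$ up to the first time at which $\int\|V_x\|_{L^\infty}dt=K$, since $\ee\le C_K\eps$ until then by Step 1 of that proof. It remains to replace $\eps$ by $\eps/C$ and $C_*$ by $CC_*$.
\end{proof}

\end{document}
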